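\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bt}{\underline{t}}
\newcommand{\bb}{\underline{b}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\pnk}{\mathbb{P}^{n_1}\times\cdots\times\mathbb{P}^{n_k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\reg}{\operatorname{reg}}
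\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{Segre's bound for fat points in multi-projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be any scheme of fat points in $\pnk$, in characteristic zero. We prove
that $\reg(I_Z)\le\Seg(Z)+1$, where $\Seg(Z)$ is Segre's bound computed in the
worst of the $k$ factors. Equality occurs for every choice of dimensions and
multiplicities. This extends the theorem of Nagel and Trok for $\pr^n$. It also
removes the hypothesis on the support from the bound of H\`a and Van Tuyl, and
lowers that bound by $k-1$. For sufficiently many general points of bounded
multiplicity, we determine $\reg(I_Z)$ exactly.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the Castelnuovo-Mumford regularity of a scheme of fat points
in $\pnk$ whose support may be in any position.

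In a single projective space, a sharp bound is known. Catalisano, Trung and Valla
\cite{CTV} extended a bound of Segre for the plane to fat points in linearly
general position in $\pr^n$. A version for arbitrary support was conjectured by
Trung and by Fatabbi and Lorenzini, and was proved by Nagel and Trok \cite{NT}
using partitions of matroids.

Let $R=\kk[x_{1,0},\ldots,x_{1,n_1},\ldots,x_{k,0},\ldots,x_{k,n_k}]$ be the
$\N^k$-graded coordinate ring of $\pnk$, where $n_1\ge\cdots\ge n_k\ge1$. Take
distinct points $P_1,\ldots,P_s$, with ideals $\wp_1,\ldots,\wp_s$, and integers
$m_1\ge\cdots\ge m_s\ge1$. The scheme $Z=m_1P_1+\cdots+m_sP_s$ has ideal
$I_Z=\wp_1^{m_1}\cap\cdots\cap\wp_s^{m_s}$, and $\reg(I_Z)$ refers to the grading
by total degree. For support in generic position (see Remark \ref{generic}),
H\`a and Van Tuyl computed $\reg(I_Z)$ in the reduced case
\cite[Theorem 2.4]{HVT}, and obtained for all multiplicities the bound
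\begin{equation}\label{hvt}
\reg(I_Z)\le\max\left\{m_1+m_2-1,\
\left\lfloor\frac{\sum_i m_i+n_k-2}{n_k}\right\rfloor\right\}+k
\end{equation}
\cite[Corollary 3.7]{HVT}. For arbitrary support, the work of Derksen and Sidman
\cite{DS1,DS2} on subspace arrangements gives $\reg(I_Z)\le\sum_i m_i$; its recent
improvements \cite{CT,HHT} concern reduced unions of generic subspaces.
Multi-graded notions of regularity for $Z$ were studied by Sidman and Van Tuyl
\cite{SVT}.

Let $\pi_j$ be the projection to $\pr^{n_j}$. For a non-empty
$A\subseteq\{1,\ldots,s\}$, put $w(A)=\sum_{i\in A}m_i$, and let $d_j(A)$ be the
dimension of the linear span of the points $\pi_j(P_i)$, $i\in A$. Define
\[
\Seg(Z)=\max_{A,\,j}\left\lceil\frac{w(A)-1}{\max\{1,d_j(A)\}}\right\rceil .
\]
Our main result (Theorem \ref{main}) is that \emph{every} scheme of fat points in
$\pnk$ satisfies
\[
\reg(I_Z)\le\Seg(Z)+1 .
\]
In particular, several points may have the same image in a factor. When $k=1$
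this is the theorem of Nagel and Trok, of which we obtain a new proof in
characteristic zero. When the projections of the support are in linearly general
position, it replaces the final $k$ in \eqref{hvt} by $1$. The bound is attained
for all $n_1,\ldots,n_k$ and all $m_1,\ldots,m_s$.

We prove two further results. First, $Z$ imposes independent conditions in
degree $(t_1,\ldots,t_k)$ as soon as
\[
w(A)\le 1+t_1d_1(A)+\cdots+t_kd_k(A)\quad\text{whenever }|A|\ge2
\]
(Theorem \ref{multi}). For reduced points this follows from the splitting theorem
of Lovitz and Petrov \cite{LP}; see also Li and Liu \cite{LL}. Second, if the
multiplicities are bounded, $s$ is large and the points are general, then
\[
\reg(I_Z)=1+\min\left\{d\ \left|\ \binom{d+n_k}{n_k}\ge
\sum_{i=1}^s\binom{m_i+n_k-1}{n_k}\right.\right\}
\]
(Theorem \ref{general}). This is a fat point analogue of the formula of
\cite{HVT} for reduced points. It rests on the asymptotic theorem of Alexander and
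Hirschowitz \cite{AH}.

Our method is to view the coordinates of $\pr^{n_j}$ as the maximal minors of a
generic $n_j\times(n_j+1)$ matrix. This multiplies degrees by $n_j$, while a fat
point is still described by a power of an ideal of linear forms. The estimates of
Derksen and Sidman, applied in the larger ring, therefore descend to much stronger
estimates in $R$. (Gandini \cite{G} used representation theory in a related way,
to carry those estimates to exterior algebras.) As in \cite{CTV,HVT}, we then add
the points one at a time, a point of least multiplicity coming last.

Section 1 collects the facts on regularity that we need. Section 2 contains the
passage to generic matrices and the multi-graded criterion. The exact computations
are in Section 3. The main theorem is proved in Section 4, and its proof does not
depend on Section 3.

\section{Preliminaries}

The field $\kk$ is algebraically closed of characteristic zero. Let $S$ be a
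standard graded polynomial ring over $\kk$ with homogeneous maximal ideal $\mm$.
A finitely generated graded $S$-module $M$ has $\reg(M)\le r$ if and only if
$H^q_\mm(M)_d=0$ whenever $q+d>r$. For a complex $N$ we write $\HH^q_\mm(N)$ for
its local hypercohomology, that is, the cohomology of the tensor product of $N$
with the \v Cech complex on the variables.

\begin{lemma}\label{complexes}
Let $N$ be a bounded cochain complex of finitely generated graded $S$-modules.
\begin{enumerate}
\item[$(i)$] If $\reg(N^p)\le r-p$ for all $p$, then $\HH^q_\mm(N)_d=0$ whenever
$q+d>r$.
\item[$(ii)$] If every $H^p(N)$ has finite length, then $\HH^q_\mm(N)\cong H^q(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the two spectral sequences converging to $\HH^q_\mm(N)$. The first has terms
$H^{q-p}_\mm(N^p)$ and gives $(i)$. The second has terms $H^{q-p}_\mm(H^p(N))$ and
gives $(ii)$.
\end{proof}

The next two statements are forms of the approximation method of Derksen and
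Sidman \cite{DS2}. We include proofs of the versions that we use.

\begin{lemma}\label{sandwich}
Suppose $S\ne\kk$, and let $E_1,\ldots,E_l$ be subspaces with sum $S_1$. Let
$M,M_1,\ldots,M_l$ be graded submodules of a free module $F$ of finite rank. If
$E_iM_i\subseteq M\subseteq M_i$ and $\reg(M_i)\le r-1$ for all $i$, then
$\reg(M)\le r$.
\end{lemma}

\begin{proof}
We use induction on $\dim S$. If $\dim S=1$, then some $E_i$ equals $S_1$, so $M$
agrees with $M_i$ in degrees $\ge r$. Hence the free module $M$ is generated in
degrees $\le r$.

Let $\dim S\ge2$, let $x$ be a general linear form, and denote images in $F/xF$ by
a bar. The maps $M/xM\to\overline M$ and $M_i/xM_i\to\overline M_i$ have kernels of
finite length, so they induce isomorphisms on $H^q_\mm$ for $q\ge1$. Also
$H^0_\mm$ vanishes on submodules of $F$ and of $F/xF$. Thus
$\reg(\overline M_i)\le r-1$, and $\reg(\overline M)\le r$ by induction.
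Consequently
\[
x:H^q_\mm(M)_{d-1}\longrightarrow H^q_\mm(M)_d
\]
is surjective when $q\ge1$ and $q+d>r$. But multiplication by an element of $E_i$
factors through $H^q_\mm(M_i)_{d-1}=0$, and $x$ is a sum of such elements. So
$H^q_\mm(M)_d=0$.
\end{proof}

We write $e_i$ for the standard basis vectors, and $|\bb|$ for the sum of the
entries of a vector $\bb$.

\begin{corollary}\label{family}
Let $W$ be a finite-dimensional vector space in degree $0$, and let
$E_1,\ldots,E_l\subseteq S_1$ be subspaces. Suppose that graded submodules
$M_{\bb}\subseteq W\otimes S$, $\bb\in\N^l$, satisfy
\begin{enumerate}
\item[$(a)$] $E_iM_{\bb}\subseteq M_{\bb+e_i}\subseteq M_{\bb}$ for all $i$ and $\bb$;
\item[$(b)$] $M_{\bb}$ is generated by elements of $W\otimes S^{\bb}$, where
$S^{\bb}$ is the subalgebra generated by the $E_i$ with $b_i>0$.
\end{enumerate}
Then $\reg(M_{\bb})\le|\bb|$.
\end{corollary}

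\begin{proof}
If $S^{\bb}=\kk$, then $M_{\bb}$ is free and generated in degree $0$. Otherwise,
consider $M_{\bb}$ and the $M_{\bb-e_i}$ with $b_i>0$. They arise from their
intersections with $W\otimes S^{\bb}$ by adjoining variables, which does not change
regularity. Apply Lemma \ref{sandwich} to these intersections, and use induction
on $|\bb|$.
\end{proof}

We keep the notation of the introduction. For $A\subseteq\{1,\ldots,s\}$ put
$I_A=\bigcap_{i\in A}\wp_i^{m_i}$, with $I_\emptyset=R$ and $w(\emptyset)=0$.
Taking $M_{\bb}=\bigcap_i\wp_i^{b_i}$ in Corollary \ref{family} gives the bound of
Derksen and Sidman,
\begin{equation}\label{ds}
\reg(I_A)\le w(A).
\end{equation}
For $A\neq\emptyset$ and $\bt\in\N^k$ we put $d_{\bt}(A)=\sum_jt_jd_j(A)$.

\begin{definition}
Let $C_Z$ be the cokernel of $R\to\bigoplus_iR/\wp_i^{m_i}$. We say that $Z$ is
\emph{independent in degree} $\bt\in\N^k$ if $(C_Z)_{\bt}=0$.
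\end{definition}

An equivalent condition is that
$R_{\bt}\subseteq I_{\{1,\ldots,s\}\setminus\{i\}}+\wp_i^{m_i}$ for every $i$.
Since $C_Z$ is generated in degree $0$, independence in degree $\bt$ implies
independence in every degree $\bt+\bb$ with $\bb\in\N^k$.

\begin{definition}
Let $A$ be a finite set of integers, and let $M_B$, $B\subseteq A$, be modules with
compatible maps $M_B\to M_{B'}$ for $B'\subseteq B$. Their \emph{cube complex} has
$\bigoplus_{|A\setminus B|=p}M_B$ in position $p$. The differential consists of the
maps $M_B\to M_{B\setminus\{i\}}$, with sign
$(-1)^{|\{l\in A\setminus B\,:\,l<i\}|}$. We write $\LL(A)$ for the cube complex of
the ideals $I_B$, $B\subseteq A$:
\[
\LL(A):\quad 0\longrightarrow I_A\longrightarrow
\bigoplus_{i\in A}I_{A\setminus\{i\}}\longrightarrow\cdots\longrightarrow
\bigoplus_{i\in A}\wp_i^{m_i}\longrightarrow R\longrightarrow0 .
\]
\end{definition}

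A cube complex is exact if, for some $i\in A$, all the maps
$M_B\to M_{B\setminus\{i\}}$ are isomorphisms, since it is then the cone of an
isomorphism. Complexes of this kind were used by Derksen \cite{D} to study Hilbert
series of subspace arrangements.

\section{The conditions imposed by fat points in a given multi-degree}

In this section we restrict the degrees in which $\LL(A)$ can have cohomology.

Let $Y_j$ be an $n_j\times(n_j+1)$ matrix of new variables, and let
$\wR=\kk[Y_1,\ldots,Y_k]$. The group $G=\prod_j\mathrm{SL}_{n_j}$ acts on $\wR$ by
row operations. Send $x_{j,c}$ to $(-1)^c$ times the minor of $Y_j$ that omits
column $c$, for $0\le c\le n_j$. These minors are algebraically independent, and
by the first fundamental theorem of invariant theory \cite{W} they generate
$\wR^G$. We thus identify $R$ with $\wR^G$.

A linear form in $R_{e_j}$, written as a row vector $\lambda$, becomes the
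determinant of $Y_j$ with $\lambda$ added as a first row. So a change of
coordinates in the factors alters the identification only by a non-zero scalar on
each $R_{\bt}$. Since $G$ is linearly reductive, there is a linear projection
$\wR\to R$, the Reynolds operator, which maps each $G$-stable subspace into itself.

Let $v_{i,j}$ be a column vector representing $\pi_j(P_i)$. Let
$\qq_i\subseteq\wR$ be the ideal generated by the entries of
$Y_1v_{i,1},\ldots,Y_kv_{i,k}$. It is $G$-stable and generated by linear forms. Put
$J_B=\bigcap_{i\in B}\qq_i^{m_i}$.

\begin{lemma}\label{lift}
For every $B$ we have $J_B\cap R=I_B$.
\end{lemma}

\begin{proof}
It suffices to show that $\qq_i^m\cap R=\wp_i^m$. We may take
$v_{i,j}=(1,0,\ldots,0)^T$ for all $j$. Then $\qq_i$ is generated by the entries of
the columns numbered $0$. With respect to these entries, $x_{j,0}$ has degree $0$,
and $x_{j,c}$ is homogeneous of degree $1$ for $c>0$. Hence an element of $R$ lies
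in $\qq_i^m$ exactly when each of its monomials has at least $m$ factors $x_{j,c}$
with $c>0$.
\end{proof}

\begin{proposition}\label{key}
Let $i\in A'\subsetneq A$. If $H^p(\LL(A))_{\bt}\ne0$, then
\[
d_{\bt}(A)-d_{\bt}(A')\le w(A\setminus A')+m_i-1-\max\{1,\,p-|A'|\}.
\]
\end{proposition}

\begin{proof}
Put $D=A\setminus A'$, $r_j=d_j(A)-d_j(A')$ and $h=w(D)-\max\{1,p-|A'|\}$. Choose
the basis of each $\kk^{n_j+1}$ so that its first $d_j(A')+1$ vectors span the same
space as the $v_{l,j}$ with $l\in A'$, and its first $d_j(A)+1$ vectors span the
same space as the $v_{l,j}$ with $l\in A$. The $r_j$ indices that occur in the
second list but not in the first are called \emph{new}.

Give weight $1$ to the entries in the new columns of each $Y_j$, and weight $0$ to
all other entries. Write $\wR=S'\otimes S$, where $S'$ and $S$ are the polynomial
rings in the variables of weight $0$ and $1$ respectively. For a homogeneous ideal
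$J$, let $\ini(J)$ be the ideal spanned by the components of highest weight of the
elements of $J$. It is graded both by the degree in $S'$ and by the weight.

\smallskip
\noindent\emph{Step 1: regularity of the initial ideals.}
For $l\in D$, let $E_l\subseteq S_1$ consist of the weight $1$ components of the
linear forms in $\qq_l$. The new components of the vectors $v_{l,j}$, $l\in D$,
span $\kk^{r_j}$. Hence $\sum_{l\in D}E_l=S_1$.

Fix $B'\subseteq A'$ and $c\ge0$. For $\bb\in\N^D$ define the $S$-module
\[
M_{\bb}=\ini\Big(J_{B'}\cap\bigcap_{l\in D}\qq_l^{b_l}\Big)\cap(S'_c\otimes S).
\]
Every non-zero element of $E_l$ is the highest weight component of an element of
$\qq_l$, so condition $(a)$ of Corollary \ref{family} holds. The ideal $J_{B'}$ has
generators in $S'$, and $\qq_l$ has generators in $S'_1+E_l$ for $l\in D$.
Intersections and $\ini$ commute with adjoining variables of weight $1$, so
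condition $(b)$ holds as well. Thus $\reg(M_{\bb})\le|\bb|$.

\smallskip
\noindent\emph{Step 2: cohomology of the initial complex.}
Let $N$ be the cube complex of the modules
$N_B=\ini(J_{B'\cup B})\cap(S'_c\otimes S)$, $B\subseteq D$. By Step 1,
$\reg(N^q)\le w(D)-q$. A prime of $S$ other than $\mm$ fails to contain some $E_l$.
Since $E_l^{m_l}N_{B\setminus\{l\}}\subseteq N_B$, the complex $N$ becomes exact
after localizing at that prime. So its cohomology has finite length, and by Lemma
\ref{complexes}, $H^q(N)$ vanishes in weights greater than $w(D)-q$. (If $S=\kk$
this is trivial, because $q\le|D|$.) Moreover $H^0(N)=0$, since $D\ne\emptyset$.

Let $\widetilde\LL$ be the cube complex of the ideals $J_B$, $B\subseteq A$, and let
$\ini(\widetilde\LL)$ be that of the ideals $\ini(J_B)$. Filter the latter by
$|B\cap A'|$. Up to signs, the successive quotients are direct sums of the
complexes $N$, moved $|A'\setminus B'|$ positions to the right. Only the modules
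$H^q(N)$ with $q\ge\max\{1,p-|A'|\}$ can contribute to position $p$. Therefore
$H^p(\ini(\widetilde\LL))$ vanishes in weights greater than $h$.

\smallskip
\noindent\emph{Step 3: descent to $R$.}
Let $z\in\LL(A)^p_{\bt}$ be a cocycle, viewed in $\widetilde\LL$. If its highest
weight exceeds $h$, then by Step 2 we can lower that weight by subtracting a
coboundary. Repeating this gives $y\in\widetilde\LL^{p-1}$ such that
$z-\partial y$ has all weights $\le h$. The elements with all weights $\le h$ form
a $G$-stable subspace of $\wR$. Apply the Reynolds operator and take the component
of degree $\bt$. By Lemma \ref{lift}, we obtain a cocycle $z'\in\LL(A)^p_{\bt}$,
cohomologous to $z$ in $\LL(A)$, with all weights $\le h$.

The minor $x_{j,c}$ is homogeneous of weight $r_j-1$ if $c$ is new, and of weight
$r_j$ otherwise. So a monomial in $R_{\bt}$ with $\nu$ new variables, counted with
multiplicity, has weight $\sum_jt_jr_j-\nu$. The new variables lie in $\wp_i$,
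because $i\in A'$.

Suppose that $\sum_jt_jr_j\ge h+m_i$. Then all components of $z'$ lie in
$\wp_i^{m_i}$, so $z'$ belongs to the subcomplex formed by the ideals
$I_B\cap\wp_i^{m_i}$. These ideals do not change when $i$ is removed from $B$, so
the subcomplex is exact and $z$ is a coboundary. Hence
$H^p(\LL(A))_{\bt}\neq0$ forces $\sum_jt_jr_j\le h+m_i-1$, as claimed.
\end{proof}

We restate this in the form needed for adding one point. Put
$X=\{1,\ldots,s-1\}$ and $a=m_s$. For $A\subseteq X$ define
\[
Q_A=R/(I_A+\wp_s^a),\qquad \omega(A)=w(A)+a-1,\qquad
\rho_j(A)=d_j(A\cup\{s\}),
\]
and $\rho_{\bt}=\sum_jt_j\rho_j$. Note that $Q_\emptyset=0$. Let $\QQ(A)$ be the
cube complex of the modules $Q_B$, $B\subseteq A$.

\begin{corollary}\label{pieces}
Let $\emptyset\ne A\subseteq X$.
\begin{enumerate}
\item[$(i)$] If $H^p(\QQ(A))_{\bt}\ne0$, then $\rho_{\bt}(A)\le\omega(A)-p-1$.
\item[$(ii)$] If $H^p(\QQ(A))_{\bt}\ne0$, then
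$\rho_{\bt}(A)-\rho_{\bt}(B)\le w(A\setminus B)+a-2$ for all $B\subsetneq A$.
\item[$(iii)$] $\HH^q_\mm(\QQ(A))_d=0$ whenever $q+d\ge\omega(A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $B\subseteq A$ there are compatible exact sequences
\[
0\longrightarrow I_{B\cup\{s\}}\longrightarrow I_B\longrightarrow
R/\wp_s^a\longrightarrow Q_B\longrightarrow0 .
\]
The first two terms make up $\LL(A\cup\{s\})$, and the cube complex of the constant
family $R/\wp_s^a$ is exact. Hence $H^p(\QQ(A))\cong H^{p+2}(\LL(A\cup\{s\}))$,
and the same holds for local hypercohomology. Proposition \ref{key} with $i=s$
gives $(i)$ when $A'=\{s\}$, and $(ii)$ when $A'=B\cup\{s\}$. By \eqref{ds}, the
term of $\LL(A\cup\{s\})$ in position $p$ has regularity at most $w(A)+a-p$. So
$(iii)$ follows from Lemma \ref{complexes}$(i)$.
\end{proof}

\begin{theorem}\label{multi}
Let $Z$ be any scheme of fat points in $\pnk$, and let $\bt\in\N^k$. If
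$w(A)\le1+d_{\bt}(A)$ for every $A$ with $|A|\ge2$, then $Z$ is independent in
degree $\bt$.
\end{theorem}

\begin{proof}
The case $s=1$ is clear. By induction on $s$, it is enough to show that
$(Q_X)_{\bt}=0$. For every non-empty $A\subseteq X$ the hypothesis gives
$\omega(A)\le\rho_{\bt}(A)$. By Corollary \ref{pieces}$(i)$ with $p=0$, the map
$(Q_A)_{\bt}\to\bigoplus_{i\in A}(Q_{A\setminus\{i\}})_{\bt}$ is injective.
Starting from $Q_\emptyset=0$, we get $(Q_A)_{\bt}=0$ for all $A$.
\end{proof}

\begin{remark}
If all $t_j\ge m_1-1$, then independence means that
$\dim_\kk(R/I_Z)_{\bt}=\deg Z$. For generic support in $\pr^1\times\pr^1$, Theorem
\ref{multi} thus recovers the region of multi-graded regularity found in
\cite[Section 5]{SVT}.
\end{remark}

\section{The regularity of fat points with distinct coordinates}

We say that $Z$ has \emph{distinct coordinates} if each $\pi_j$ is injective on its
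support. In this section we compute $\reg(I_Z)$ for two families of such schemes:
those on a rational curve, and those with general support.

\begin{lemma}\label{distinct}
Suppose $s\ge2$ and $Z$ has distinct coordinates. Then $\reg(I_Z)=d+1$, where $d$
is the least integer such that $Z$ is independent in all degrees $\bt\in\N^k$ with
$|\bt|\ge d$.
\end{lemma}

\begin{proof}
All $d_j(A)$ are positive when $|A|\ge2$. So by Theorem \ref{multi} the module
$C_Z$ has finite length, and its top degree is $d-1$. We have $d\ge m_1$, because
$s\ge 2$ and $R\to R/\wp_1^{m_1}$ is bijective in degrees less than $m_1$. In the
exact sequence
\[
0\longrightarrow R/I_Z\longrightarrow\bigoplus_iR/\wp_i^{m_i}\longrightarrow
C_Z\longrightarrow0
\]
the middle term has regularity $m_1-1$ and positive depth. The first fact gives
$\reg(R/I_Z)\le d$. The second shows that $C_Z$ embeds in $H^1_\mm(R/I_Z)$, which
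gives the reverse inequality.
\end{proof}

In $\pr^n$, Segre's bound is attained on rational normal curves \cite{CTV}. The
same idea works in a product.

\begin{proposition}\label{curve}
Let $z_1,\ldots,z_s\in\kk$ be distinct, with $s\ge2$, and suppose that
$\pi_j(P_i)=[1:z_i:\cdots:z_i^{n_j}]$ for all $i,j$. Then the condition of Theorem
\ref{multi} is also necessary for independence, and $\reg(I_Z)=\Seg(Z)+1$.
\end{proposition}

\begin{proof}
Let $Z$ be independent in degree $\bt$, let $|A|\ge2$, and fix $i\in A$. Here
$d_j(A)=\min\{n_j,|A|-1\}$. Define a homomorphism $R\to\kk[z]$ by sending $x_{j,c}$
to the remainder of $z^c$ on division by $\prod_{l\in A}(z-z_l)$. It maps $\wp_l$
into $(z-z_l)$ for $l\in A$. It maps $R_{e_j}$ onto the polynomials of degree at
most $d_j(A)$, and hence $R_{\bt}$ onto those of degree less than
$\delta=d_{\bt}(A)+1$. Since $R_{\bt}\subseteq I_{A\setminus\{i\}}+\wp_i^{m_i}$,
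comparing dimensions gives
\[
\delta\le\max\{0,\delta-w(A\setminus\{i\})\}+\max\{0,\delta-m_i\}.
\]
Each summand is less than $\delta$, so both are positive, and $w(A)\le\delta$.

By Lemma \ref{distinct}, $\reg(I_Z)-1$ is therefore the least $d$ with
$w(A)-1\le d\cdot d_j(A)$ for all $j$ and all $|A|\ge2$. The inequalities for
$|A|=2$ imply $m_i-1\le d$ for all $i$, so this least $d$ is $\Seg(Z)$.
\end{proof}

For general support we use the following case of \cite[Theorem 1.1]{AH}.

\begin{theorem}[Alexander--Hirschowitz]\label{ah}
Given $n$ and $\mu$, there is an integer $b_0$ with the following property. For
$b\ge b_0$, a general union of fat points in $\pr^n$, with multiplicities at most
$\mu$ and total length at most $\binom{b+n}{n}$, is independent in degree $b$.
\end{theorem}

\begin{theorem}\label{general}
Given $n_1\ge\cdots\ge n_k$ and $\mu$, there is an integer $s_0$ with the following
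property. If $s\ge s_0$, all $m_i\le\mu$, and $P_1,\ldots,P_s$ are general points of
$\pnk$, then $\reg(I_Z)=d+1$, where $d$ is the least integer $\ge 0$ such that
\[
\binom{d+n_k}{n_k}\ge\sum_{i=1}^s\binom{m_i+n_k-1}{n_k}.
\]
\end{theorem}

\begin{proof}
Put $n=n_k$, and let $\ell$ be the sum on the right. Put
$\Lambda=\binom{\mu+n_1-1}{n_1}$, which bounds the length of a point of
multiplicity $\le\mu$ in any factor, and put $g=2k^n\Lambda$. Since
$s\le\ell\le s\Lambda$, we have $d\to\infty$ and $d=O(s^{1/n})$ as $s\to\infty$,
uniformly in the multiplicities. We take $s$ large throughout.

In degree $(d-1)e_k$, the module $\bigoplus_iR/\wp_i^{m_i}$ has dimension $\ell$,
which exceeds that of $R$. So $Z$ is not independent in this degree. By Lemma
\ref{distinct}, it remains to prove independence in each degree $\bt$ with
$|\bt|=d$. The spaces $(R/\wp^m)_{\bt}$ form a vector bundle as the point varies,
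so independence is an open condition on $(P_1,\ldots,P_s)$. It is thus enough to
find one suitable configuration for each $\bt$.

Let $b=t_j$ be a largest entry of $\bt$. Then $b\ge d/k$, and hence
\begin{equation}\label{count}
\binom{b+n}{n}\ge k^{-n}\binom{d+n}{n}\ge k^{-n}s .
\end{equation}
Choose the points $\pi_j(P_i)$ so that the conclusion of Theorem \ref{ah} holds in
degree $b$ for all assignments of multiplicities between $0$ and $\mu$. There are
three cases.

\smallskip
\noindent\emph{Case 1: $n_j>n$ or $b=d$.}
If $n_j>n$, then
$\binom{b+n_j}{n_j}\ge\frac{b+n+1}{n+1}\binom{b+n}{n}\ge s\Lambda$ by
\eqref{count}. If $n_j=n$ and $b=d$, then $\binom{b+n}{n}\ge\ell$. Either way, $Z$
is independent in degree $be_j$, and so in degree $\bt$.

\smallskip
\noindent\emph{Case 2: $n_j=n$, and $t_h\ge g\mu$ for some $h\ne j$.}
Divide the points into $g$ groups, each of size at most $2s/g$. Let $\pi_h$ be
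constant on each group, with different values on different groups. Fix $i$, let $A$
be its group, and let $B$ be the complement of $A$. The fat points
$m_l\pi_j(P_l)$, $l\in A$, have total length at most $k^{-n}s$. So
$R_{be_j}\subseteq I_{A\setminus\{i\}}+\wp_i^{m_i}$ by \eqref{count}. By Theorem
\ref{multi}, any $g$ points of multiplicity $\mu$ in $\pr^{n_h}$ are independent in
degree $t_h$. So $R_{t_he_h}\subseteq I_B+\wp_i^{m_i}$. Multiplying the two
inclusions, for each $i$, shows that $Z$ is independent in degree $be_j+t_he_h$,
and so in degree $\bt$.

\smallskip
\noindent\emph{Case 3: $n_j=n$, $b<d$, and $t_h<g\mu$ for all $h\ne j$.}
Now $b\ge d-kg\mu$, and therefore
\[
\binom{b+n}{n}\ge\binom{d+n}{n}-O(d^{n-1})\ge\ell-\lfloor s/2\rfloor .
\]
Pick $h\ne j$ with $t_h\ge1$. Let $\pi_h(P_i)=[1:0:\cdots:0]$ for
$\lfloor s/2\rfloor$ of the points, and $\pi_h(P_i)=[0:1:0:\cdots:0]$ for the rest.
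Consider a form $\sum_cx_{h,c}f_c$ with $f_c\in R_{be_j}$. It lies in
$\wp_i^{m_i}$ exactly when $f_c$ vanishes at $\pi_j(P_i)$ to order at least $m_i$
for the index $c$ with $x_{h,c}(P_i)\ne0$, and to order at least $m_i-1$ for the
other indices. So in degree $be_j+e_h$, the map $R\to\bigoplus_iR/\wp_i^{m_i}$ is a
direct sum, over $c$, of the corresponding maps for schemes of fat points in
$\pr^n$. In each of these schemes at least $\lfloor s/2\rfloor$ multiplicities have
been lowered, so its length is at most $\ell-\lfloor s/2\rfloor$. Every summand is
therefore surjective, and $Z$ is independent in degree $\bt$.
\end{proof}

\section{Bounding the regularity of arbitrary fat points in $\pnk$}

When two points have the same image in some factor, $C_Z$ no longer has finite
length, and Lemma \ref{distinct} does not apply. In this section we control all the
local cohomology of $Q_X=R/(I_X+\wp_s^a)$ by building this module from the
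complexes $\QQ(A)$.

Assume $s\ge2$ and put $T=\Seg(Z)$. Recall that $a=m_s$ is the least multiplicity.
By the definition of $T$,
\begin{equation}\label{segre}
\omega(A)\le T\max\{1,\rho_j(A)\}\quad\text{for all }A\subseteq X\text{ and all }j.
\end{equation}
The number $\rho_j(A)$ is the rank of the vectors $v_{i,j}$, $i\in A$, modulo
$v_{s,j}$. Hence $\rho_{\bt}$ is submodular:
$\rho_{\bt}(A\cup B)+\rho_{\bt}(A\cap B)\le\rho_{\bt}(A)+\rho_{\bt}(B)$. Put
\[
F_j=\{i\in X\mid\pi_j(P_i)=\pi_j(P_s)\},
\]
so that $\rho_j(A)=0$ exactly when $A\subseteq F_j$.

Define a complex $\KK$ as follows. For each pair $(B,C)$ of disjoint subsets of
$X$, it has a summand $Q_B$ in position $|C|$. For each $i\in X\setminus C$, the
differential maps this summand to the one indexed by $(B\setminus\{i\},C\cup\{i\})$,
by the natural surjection with sign $(-1)^{|\{l\in C\,:\,l<i\}|}$. (The surjection
is the identity when $i\notin B$.)

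The differential never shrinks $B\cup C$, and the summands with $B\cup C=A$ make up
$\QQ(A)$. So if $\FF$ is a family of subsets of $X$ closed under taking subsets,
there is an exact sequence of complexes
\begin{equation}\label{split}
0\longrightarrow\KK'(\FF)\longrightarrow\KK\longrightarrow\KK(\FF)\longrightarrow0,
\end{equation}
where $\KK(\FF)$ consists of the summands with $B\cup C\in\FF$. The complex
$\KK(\FF)$ has a filtration with quotients $\QQ(A)$, $A\in\FF$, and $\KK'(\FF)$ has
one with quotients $\QQ(A)$, $A\notin\FF$. We write $2^U$ for the family of all
subsets of $U$, so that $\KK=\KK(2^X)$.

\begin{lemma}\label{resolution}
For $U\subseteq X$, the complex $\KK(2^U)$ is quasi-isomorphic to $Q_U$, and
$H^p(\KK)\to H^p(\KK(2^U))$ is surjective for all $p$.
\end{lemma}

\begin{proof}
Projection to the summand $(U,\emptyset)$ is a map of complexes $\KK(2^U)\to Q_U$.
Filter its kernel by $|B|$. For fixed $B\subsetneq U$ we get the cube complex of the
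constant family $Q_B$ on the non-empty set $U\setminus B$, which is exact. This
proves the first claim. It follows that the cohomology is concentrated in position
$0$, where the cocycles are the families $\big((-1)^{|B|}f\big)_{B\subseteq U}$ with
$f\in R$. Each such family extends to a cocycle of $\KK$.
\end{proof}

The next lemma is where we use that $a$ is the least multiplicity.

\begin{lemma}\label{critical}
Suppose $\omega(X)>T$. Let $q\ge1$ and $\bt\in\N^k$ satisfy $q+|\bt|\ge T$. Call a
set $A\subseteq X$ \emph{critical} if it lies in some $F_j$ and
$H^{q-1}(\QQ(A))_{\bt}\ne0$. Then the union $U$ of all critical sets satisfies
$\omega(U)\le T$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_{\bt}$. By \eqref{segre}, no $F_j$ equals $X$. For
$i\in X\setminus F_j$ we have $\rho_j(F_j\cup\{i\})=1$, so \eqref{segre} gives
$\omega(F_j)<T$. By Corollary \ref{pieces}$(i)$, every critical set $A$ therefore
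satisfies
\begin{equation}\label{small}
\rho(A)\le\omega(A)-q\le|\bt|+\omega(A)-T<|\bt| .
\end{equation}

Suppose the lemma fails. Choose critical sets $A_1,\ldots,A_r$, with $r$ as small
as possible, whose union $V$ has $\eta:=\omega(V)-T>0$. Number them so that
$\rho(A_1)$ is largest. By \eqref{segre}, $\rho_j(V)\ge2$ for all $j$, so
\begin{equation}\label{large}
2|\bt|\le\rho(V)\le r\rho(A_1).
\end{equation}
Together with \eqref{small}, this gives $r\ge3$.

Let $D_l$ be the set of elements of $A_l$ that lie in none of the other $r-1$ sets.
The minimality of $r$ gives $w(D_l)\ge\eta$. In particular $D_l\ne\emptyset$, and so
$w(D_l)\ge a$ as well. Hence $\nu:=w(V\setminus A_1)$ satisfies
\begin{equation}\label{private}
\nu\ge(r-1)\max\{\eta,a\}.
\end{equation}
Since $\omega(A_1)-T=\eta-\nu$, inequality \eqref{small} gives
\begin{equation}\label{first}
\rho(A_1)+\nu\le|\bt|+\eta .
\end{equation}
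From \eqref{large}, \eqref{private} and \eqref{first} we get
\[
r\rho(A_1)\ge2|\bt|\ge2\rho(A_1)+2(r-2)\eta,
\]
so $\rho(A_1)\ge2\eta$. Substituting this in \eqref{first} yields
$\eta+\nu\le|\bt|$.

Finally, put $V_l=A_1\cup\cdots\cup A_l$. For $l\ge2$, the set $A_l\cap V_{l-1}$ is
a proper subset of $A_l$. Submodularity and Corollary \ref{pieces}$(ii)$ give
\[
\rho(V_l)-\rho(V_{l-1})\le\rho(A_l)-\rho(A_l\cap V_{l-1})
\le w(V_l\setminus V_{l-1})+a-2 .
\]
Summing over $l$, and then using \eqref{first} and \eqref{private}, we find
\[
\rho(V)\le\rho(A_1)+\nu+(r-1)(a-2)<|\bt|+\eta+\nu\le2|\bt| .
\]
This contradicts \eqref{large}.
\end{proof}

\begin{proposition}\label{separator}
We have $\reg(Q_X)\le T-1$.
\end{proposition}

\begin{proof}
Fix $q\ge0$ and $\bt\in\Z^k$ with $q+|\bt|\ge T$. By Lemma \ref{resolution}, we
must show that $\HH^q_\mm(\KK)_{\bt}=0$. If $\omega(X)\le T$, this follows from
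Corollary \ref{pieces}$(iii)$ and the filtration of $\KK$. So assume
$\omega(X)>T$.

If $q\ge1$ and $\bt\in\N^k$, let $U$ be the set in Lemma \ref{critical}. Otherwise
let $U=\emptyset$. Put
\[
\FF=2^U\cup2^{F_1}\cup\cdots\cup2^{F_k}.
\]
Every $A\in\FF$ has $\omega(A)\le T$, by Lemma \ref{critical} and \eqref{segre}.
Hence $\HH^q_\mm(\KK(\FF))_{\bt}=0$ by Corollary \ref{pieces}$(iii)$.

If $A\notin\FF$, then $\rho_j(A)\ge1$ for all $j$. So the cohomology of $\QQ(A)$
vanishes in large total degree, by Corollary \ref{pieces}$(i)$. Thus $\KK'(\FF)$
has cohomology of finite length. By \eqref{split} and Lemma
\ref{complexes}$(ii)$, it now suffices to prove that
\[
H^q(\KK'(\FF))_{\bt}=0 .
\]
This is clear if $\bt\notin\N^k$, so let $\bt\in\N^k$.

If $q=0$, then $|\bt|\ge T$. For $A\notin\FF$, inequality \eqref{segre} gives
$\omega(A)\le T\min_j\rho_j(A)\le\rho_{\bt}(A)$. So $H^0(\QQ(A))_{\bt}=0$ by
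Corollary \ref{pieces}$(i)$, and the claim follows from the filtration.

If $q\ge1$, consider the maps
\[
H^{q-1}(\KK)_{\bt}\stackrel{\alpha}{\longrightarrow}H^{q-1}(\KK(\FF))_{\bt}
\stackrel{\beta}{\longrightarrow}H^{q-1}(\KK(2^U))_{\bt}.
\]
The kernel of $\KK(\FF)\to\KK(2^U)$ has a filtration with quotients $\QQ(A)$, where
$A$ lies in some $F_j$ but not in $U$. No such $A$ is critical, so $\beta$ is
injective. By Lemma \ref{resolution}, $\beta\alpha$ is surjective. Hence $\alpha$ is
surjective. Since also $H^q(\KK)=0$, the long exact sequence of \eqref{split} gives
$H^q(\KK'(\FF))_{\bt}=0$.
\end{proof}

\begin{theorem}\label{main}
For every scheme of fat points $Z=m_1P_1+\cdots+m_sP_s$ in $\pnk$,
\[
\reg(I_Z)\le\Seg(Z)+1 .
\]
\end{theorem}

\begin{proof}
We use induction on $s$. For $s=1$ both sides equal $m_1$. Let $s\ge2$. Removing a
point does not increase $\Seg$, so $\reg(R/I_X)\le T$ by induction. Also
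$\reg(R/\wp_s^a)=a-1\le T$. The exact sequence
\[
0\longrightarrow R/I_Z\longrightarrow R/I_X\oplus R/\wp_s^a\longrightarrow
Q_X\longrightarrow0
\]
and Proposition \ref{separator} now give $\reg(R/I_Z)\le T$.
\end{proof}

The theorem specializes to the announced improvement of \eqref{hvt}.

\begin{corollary}\label{lgp}
Let $s\ge2$. Suppose that, for each $j$, any $\min\{s,n_j+1\}$ of the points
$\pi_j(P_1),\ldots,\pi_j(P_s)$ are linearly independent. Then
\[
\reg(I_Z)\le\max\left\{m_1+m_2-1,\
\left\lfloor\frac{\sum_i m_i+n_k-2}{n_k}\right\rfloor\right\}+1 .
\]
\end{corollary}

\begin{proof}
We show that the maximum equals $\Seg(Z)$. Its second entry is
$\lceil(\sum_im_i-1)/n_k\rceil$. A singleton contributes at most $m_1-1$ to
$\Seg(Z)$. If $2\le|A|\le n_j+1$, then $d_j(A)=|A|-1$ and
\[
w(A)-1\le m_1-1+(|A|-1)m_2\le d_j(A)(m_1+m_2-1).
\]
If $|A|>n_j+1$, then $d_j(A)=n_j\ge n_k$, so $A$ contributes at most the second
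entry. For the reverse inequality, take $j=k$ with $A=\{1,2\}$ and with
$A=\{1,\ldots,s\}$.
\end{proof}

\begin{remark}\label{generic}
In \cite{HVT}, generic position means that the support has maximal Hilbert
function. The proof of \eqref{hvt} also uses the linear independence assumed in
Corollary \ref{lgp}, when it chooses hyperplanes \cite[Lemma 3.4]{HVT}. Both
conditions hold for general points, but the first alone is not enough. For example,
four points of $\pr^2$, exactly three of them collinear, have maximal Hilbert
function. If each has multiplicity $m\ge2$, then restriction to the line gives
$\reg(I_Z)\ge3m$, while the right side of \eqref{hvt} is $2m+1$. Theorem \ref{main}
covers such supports, and here it gives the exact value $3m$.
\end{remark}

\begin{remark}
By Corollary \ref{lgp}, the bound \eqref{hvt} is never attained under that
corollary's hypothesis when $k\ge2$. In contrast, the points of Proposition
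\ref{curve} give equality in both Theorem \ref{main} and Corollary \ref{lgp}. These
two bounds are therefore sharp for every $k$, all dimensions $n_1,\ldots,n_k$, and
all multiplicities $m_1,\ldots,m_s$.
\end{remark}

\end{document}
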